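# A general spatial Markov property for the Brownian plane and Brownian disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Gall and Riera proved that the complement of a hull in the Brownian plane is an infinite-volume Brownian disk. We replace the hull by an arbitrary compact connected set that contains the root and is local in an intrinsic sense. Every complementary component has a boundary length. Given these lengths, an infinitesimal neighbourhood of the set and the way the components are attached to it, the unbounded component is chosen with probability proportional to the cube of its boundary length. The components are then independent Brownian disks. The result also holds in finite and infinite-volume Brownian disks. In particular, Liouville Brownian motion cuts the Brownian plane into conditionally independent Brownian disks.

## 1. Introduction

### 1.1 Previous results

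The hull $B^\bullet(r)$ of the Brownian plane is the closed ball of radius $r$ around the root, together with the bounded components of its complement. Le Gall and Riera [LGR1, Theorems 29 and 31] proved that the complement of the hull, with its intrinsic metric, is an infinite-volume Brownian disk, independent of the hull given the boundary length. The strongest related results known to me are the following.

- Riera [Ri] proved a strong version, in which the radius is a stopping time. Le Gall [LG1] had treated all complementary components of a ball in the Brownian sphere.
- Le Gall and Riera treated hulls centred at a boundary point of a disk [LGR2] or of the half-plane [LGR3]. Mourichoux and Riera [MR] iterate the latter result to construct peeling explorations. Le Gall and Metz-Donnadieu [LGM] obtain Brownian annuli by removing hulls.
- Through Liouville quantum gravity, there are results for SLE$_6$ [GM2] and, via SLE$_6$, for the outer boundary of a Brownian path [CFSX]. Ang and Gwynne [AG] prove conditional independence for a general class of sets, given boundary data involving auxiliary fields.

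Each identification of the pieces as Brownian disks concerns a particular exploration. In [LGR2], these results are described as "steps towards a general form of the spatial Markov property in Brownian geometry". For discrete maps a general form is known [AFS]. We prove one for the Brownian plane and Brownian disks.

### 1.2 Local sets

Throughout, $X=(X,d,\mu,\beta)$ is the Brownian plane $\mathcal P$, the free Brownian disk $\mathbb D_z$, or the infinite-volume Brownian disk $\mathbb D_z^\infty$. Here $z>0$ is the perimeter and $\mu$ is the volume measure. For disks, $\beta:\mathbb T=\mathbb R/\mathbb Z\to X$ runs once along the boundary at constant speed for the boundary measure, from a uniform point and in a uniform direction. For the plane, $\beta$ is constant and equal to the root. Put $\rho=\beta(0)$ and $\partial X=\beta(\mathbb T)$.

A *labelled set* is a pair $(A,\psi)$, where $A\supset\partial X$ is compact, connected and not a single point, and $\psi:A\to Q=[0,1]^{\mathbb N}$ is continuous. We identify it with the graph $\Gamma\subset X\times Q$ of $\psi$. It may be coupled with $X$ in any way. The labels are optional: a constant $\psi$ is an auxiliary random variable, and an injective $\psi$ provides coordinates on $A$.

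Since there is no fixed underlying space, we test locality on random open sets. If $g\ge0$ is 1-Lipschitz with bounded support, then
$$d^g(u,v)=\min\{d(u,v),\,g(u)+g(v)\}$$
is a pseudometric. Let $X^g$ be the compact quotient, with the measure $g\mu$ and the image of $\beta$. The set $\{g=0\}$ is collapsed to a point, and $d^g=d$ locally on $\{g>0\}$. A path from $u$ to $v$ through $\{g=0\}$ has length at least $g(u)+g(v)$, so $X^g$ depends only on $g$ and the internal geometry of $\{g>0\}$.

Fix $r>0$ and $k\ge1$, and put $x_0=\rho$. Given $(X,\Gamma,x_0,\dots,x_j)$, sample $x_{j+1}$ from the probability measure proportional to $g_j\mu$, where
$$g_j=\Big(r-\min_{i\le j}d(x_i,\cdot)\Big)_+ .$$
Write $x=(x_0,\dots,x_k)$ and $O=\{g_k>0\}=\bigcup_jB(x_j,r)$. The *view* $V$ is $X^{g_k}$ marked with $x$. Let $V^\Gamma$ be $V$ decorated with $\Gamma$ if $A\subset O$, and a cemetery point otherwise.

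**Definition.** The labelled set is *local* if, for all $r$ and $k$, the variables $V^\Gamma$ and $(X,x)$ are conditionally independent given $V$.

In words, one can decide whether $A\subset O$, and if so find $A$, by looking only at $O$ and using extra randomness. This is an intrinsic analogue of the local sets of Schramm and Sheffield [SS]. Lemma 7 gives a simple criterion.

Let $V_\varepsilon$ be $X^g$ for $g=(\varepsilon-d(\cdot,A))_+$, decorated with $\Gamma$. The *germ $\sigma$-field* is $\mathcal F_{A+}=\bigcap_{\varepsilon>0}\sigma(V_\varepsilon)$. All $\sigma$-fields are completed.

### 1.3 Results

**Theorem 1.** *Let $(A,\psi)$ be local in $X$.*

*(i) Almost surely, the following holds for every component $U$ of $X\setminus A$. The completion of $U$ for its intrinsic metric is obtained by adding a Jordan curve. As $\varepsilon\to0$, the measures $\varepsilon^{-2}\mu|_{U\cap\{d(\cdot,A)<\varepsilon\}}$ converge weakly to a non-atomic measure with full support on this curve and with mass $Z(U)\in(0,\infty)$. Moreover $\sum_UZ(U)^2<\infty$.*

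*List the components as $U_1,U_2,\dots$ by decreasing $Z_i=Z(U_i)$, breaking ties uniformly. Parametrize the curves at constant speed by loops $\beta_i$, with independent uniform starting points and directions. Let $D_i$ be the completion of $U_i$, equipped with $\mu|_{U_i}$ and $\beta_i$. Let $\gamma_i:\mathbb T\to A$ be the image of $\beta_i$ under the natural map $D_i\to X$, and put*
$$\mathcal G=\mathcal F_{A+}\vee\sigma\big((Z_i,\psi\circ\gamma_i)_i\big).$$

*(ii) If $X=\mathbb D_z$, then given $\mathcal G$ the $D_i$ are independent, and $D_i$ has the law of $\mathbb D_{Z_i}$.*

*(iii) If $X=\mathcal P$ or $\mathbb D_z^\infty$, exactly one component $U_I$ is unbounded, and*
$$\mathbb P(I=i\mid\mathcal G)=\frac{Z_i^3}{\sum_jZ_j^3}.$$
*Given $\mathcal G$ and $I$, the $D_i$ are independent. The space $D_I$ has the law of $\mathbb D^\infty_{Z_I}$, and $D_i$ has the law of $\mathbb D_{Z_i}$ for $i\ne I$.*

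For $A=B^\bullet(r)$, this recovers the law of the complement and the conditional independence proved in [LGR1]. In general, $A$ need not come from any exploration. It may have empty interior, and no regularity or prior notion of boundary length is assumed. The conditioning includes the gluing data $\psi\circ\gamma_i$. Thus the conclusion persists if each $\beta_i$ is restarted at a $\mathcal G$-measurable time. We do not claim that the $\gamma_i$ are injective, and we do not treat the sphere or the half-plane.

**Corollary 2.** *Let $B$ be Liouville Brownian motion on $\mathcal P$, started from $\rho$, and let $t>0$. Then (i) and (iii) hold for $A=B[0,t]$.*

This is the continuum form of peeling along a random walk [BC].

**Corollary 3.** *The germ $\sigma$-field of the entire parametrized boundary of $\mathbb D_z$, or of $\mathbb D_z^\infty$, is trivial.*

A local set is given only measurably, so it has no evident discrete counterpart. The main step of the proof, in Section 4, is to approximate it by chains of balls and to use locality to express the law of the chain through a density depending only on the view. Such a density can be transported to triangulations without affecting their Markov property. Section 5 then identifies all the holes in the limit. Identifying holes through subsequential limits is an idea used for particular explorations in [GM3, LGR2].

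## 2. Results we use

### 2.1 Topology

We use the local Gromov–Hausdorff–Prokhorov–uniform topology, with marked points and marked compact sets added when needed. The resulting spaces of isomorphism classes are Polish [GM1, Kh]. Convergence $X_m\to X$ means that the spaces embed isometrically in one boundedly compact space so that:

- $X$ is the set of limits, and also of subsequential limits, of points of $X_m$;
- the measures converge vaguely and the loops converge uniformly;
- marked points converge, and marked compact sets converge in Hausdorff distance.

On $X\times Q$ we use the maximum of $d$ and a fixed metric on $Q$. The letter $c$ denotes positive constants that may change.

### 2.2 Brownian surfaces

For a disk $D$, write $D^\circ=D\setminus\partial D$ and $h=d(\cdot,\partial D)$.

**(B1)** Multiplying distances by $\sqrt z$ and volumes by $z^2$ turns $\mathbb D_1$ and $\mathbb D_1^\infty$ into $\mathbb D_z$ and $\mathbb D_z^\infty$. In both disks, $D^\circ$ is connected and dense, and $d$ is its intrinsic metric. The boundary is a Jordan curve, and $\varepsilon^{-2}\mu|_{\{h<\varepsilon\}}\to z\,\beta_*\mathrm{Leb}$. All three surfaces are geodesic, and $\mu$ has full support. The spaces $\mathcal P$ and $\mathbb D^\infty_z$ have infinite volume and remain path-connected when a point is removed. See [LGR1, Sections 4 and 6] and [LG1, LG2, BMR, CLG1].

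**(B2)** Let $\mathbb D_1^\bullet$ be $\mathbb D_1$ biased by its volume, with a point sampled from $\mu$. Let $H$ be the distance from this point to the boundary. By [LGR1, Propositions 3 and 14], $H$ has an explicit positive density, asymptotic to $6a^{-3}$ at infinity. Thus $G(a)=\mathbb P(H>a)$ is continuous and $G(a)\sim3a^{-2}$.

**(B3)** Fix $s>0$. Conditioned on $H=a$, the disk $\mathbb D_1^\bullet$ can be coupled with $\mathbb D_1^\infty$ so that the $s$-neighbourhoods of their boundaries agree with probability tending to 1 as $a\to\infty$ [LGR1, Proposition 18]. By (B1), the loops can be matched as well. Hence $\mathbb D_1^\bullet$ conditioned on $H>a$, with its marked point forgotten, converges to $\mathbb D_1^\infty$.

### 2.3 Triangulations

We use rooted triangulations of the $p$-gon, $p\ge1$, with a simple boundary and with loops and multiple edges allowed. We exclude the triangulation of the 2-gon consisting of one edge. This changes only $W(2)$ below.

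Put $t_*=(12\sqrt3)^{-1}$. The Boltzmann triangulation $T_p$ gives probability $t_*^k/W(p)$ to each triangulation with $k$ inner vertices. Let $N_p$ be its number of inner vertices. Let $T_p^\infty$ be the uniform infinite triangulation of the $p$-gon, which is one-ended.

**(T1)** [CLG2, Section 2.1 and Lemma 1]. The number of triangulations with $k\geq1$ inner vertices is asymptotic to $C(p)t_*^{-k}k^{-5/2}$ as $k\to\infty$, and is at most a universal constant times this quantity. Also $C(p)\sim c\sqrt p\,12^p$ and $W(p)\sim cp^{-5/2}12^p$. Therefore
$$f(p):=\frac{C(p)}{W(p)}\sim cp^3,\qquad \mathbb P(N_p>v)\le c\,p^3v^{-3/2}\quad(p\ge1,\ v>0).\tag{1}$$

**(T2) The discrete Markov property.** Let $S$ be a finite connected set of vertices containing the root vertex. Call the faces incident to $S$ *explored*; these include the outer face. Let $e$ be the map formed by their edges and vertices. Its other faces are *holes*. No vertex of $S$ lies on a hole.

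Each hole is bounded by a simple cycle. Otherwise, a closed curve in the hole through a repeated vertex would separate the explored faces, which are connected in the dual graph.

The full triangulation is obtained by filling the holes, of perimeters $p_1,p_2,\dots$, with triangulations. Weights multiply under this operation. Conditionally on being a filling of a given $e$, the triangulation therefore has the following *Markov law* (see [AS, CLG2]).

- For $T_p$, the fillings are independent copies of the $T_{p_i}$.
- For $T_p^\infty$, an index $I$ is chosen with probability proportional to $C(p_i)\prod_{j\ne i}W(p_j)$, hence to $f(p_i)$. The fillings are then independent, with law $T^\infty_{p_I}$ in hole $I$ and $T_{p_i}$ in the others.

**(T3) Hull perimeters.** Take for $S$ the vertices at graph distance less than $j$ from the boundary of $T_p^\infty$, where $j\ge1$. The *$j$-hull* is $e$ with its finite holes filled. Let $L$ be the perimeter of the remaining hole. The skeleton decomposition [CLG2, Section 2], which goes back to Krikun, gives
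$$\mathbb P(L=q)=\frac{b_q}{b_p}[w^p]\big(1-(j+u)^{-2}\big)^q,\qquad b_q=4^{-q}\binom{2q}q,\quad u=(1-w)^{-1/2}.$$
We have $\sum_qqb_qy^q=\frac y2(1-y)^{-3/2}$. The coefficients of $w^p$ in $u,u^2,u^3$ are $b_p,1,(2p+1)b_p$. Hence
$$\mathbb EL=\frac1{2b_p}[w^p]\big((j+u)^3-(j+u)\big)=p+\frac{3j}{2b_p}+\frac{3j^2}2.\tag{2}$$

**(T4) Scaling limits.** A triangulation *at mesh $n$* is the metric graph with edge length $\sqrt{3/2}\,n^{-1}$, mass $\frac34n^{-4}$ at each vertex, and its boundary loop run at constant speed.

- At mesh $\sqrt p$, $T_p$ converges in law to $\mathbb D_1$ [AHS, Theorem 1.1].
- At mesh $n\to\infty$, $T_1^\infty$ converges in law to $\mathcal P$ [Bu, Theorem 2].

In the second statement, $T_1^\infty$ is the type I UIPT up to the usual modification of the root edge. By scale invariance, only the ratio $(\text{edge length})^4/(\text{vertex mass})=3$ matters there.

## 3. The infinite triangulation of a large polygon

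**Lemma 4.** *At mesh $\sqrt p$, $T_p^\infty$ converges in law to $\mathbb D_1^\infty$ as $p\to\infty$.*

*Proof.* Let $T_p^\bullet$ be $T_p$ biased by $N_p$, with a uniform marked inner vertex. Let $H_p$ be the graph distance from this vertex to the boundary. Put
$$W^\bullet(p)=W(p)\,\mathbb EN_p,\qquad f^\bullet=C/W^\bullet,\qquad \ell_p=\sqrt{3/(2p)}.$$
By (1), the variables $N_p/p^2$ are uniformly integrable. With (T4), this gives $\mathbb EN_p\sim cp^2$ and $f^\bullet(p)\sim cp$. It also shows that $T_p^\bullet$ at mesh $\sqrt p$ converges to $\mathbb D_1^\bullet$. In particular, $\mathbb P(\ell_pH_p>a)\to G(a)$ uniformly in $a$.

Fix $s>0$ and $a>s$, and let $j=\lceil s/\ell_p\rceil$. On $\{H_p>j\}$, define the $j$-hull of $T_p^\bullet$ by filling all holes except the one containing the marked vertex. All vertices on that hole are at graph distance exactly $j$ from the boundary.

Let $\mathfrak h$ be a possible hull, with hole perimeter $q$ and with $v$ vertices not on the outer boundary. For large $p$,
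$$\mathbb P(\text{hull of }T_p^\infty=\mathfrak h)=t_*^v\frac{C(q)}{C(p)},$$
$$\mathbb P(\text{hull of }T_p^\bullet=\mathfrak h,\ \ell_pH_p>a)=t_*^v\frac{W^\bullet(q)}{W^\bullet(p)}\,\mathbb P\big(\ell_p(j+H_q)>a\big).$$
So the law of the hull of $T_p^\bullet$ given $\ell_pH_p>a$ has density
$$\frac{f^\bullet(p)}{f^\bullet(q)}\cdot\frac{\mathbb P(\ell_p(j+H_q)>a)}{\mathbb P(\ell_pH_p>a)}\tag{3}$$
with respect to the law of the hull of $T_p^\infty$. Uniformly for $y=q/p$ in compact subsets of $(0,\infty)$, this is asymptotic as $p\to\infty$ to
$$\frac{G((a-s)/\sqrt y)}{y\,G(a)}.$$
By (B2), the latter tends to 1 as $a\to\infty$, uniformly on the same sets.

Next, $L/p$ is tight in $(0,\infty)$. Indeed, (2) bounds $\mathbb E[L/p]$, since $b_p\sim(\pi p)^{-1/2}$. Also
$$\mathbb E\Big[\frac{f^\bullet(p)}{f^\bullet(L)}\Big]=\sum_{\mathfrak h}t_*^v\frac{W^\bullet(q)}{W^\bullet(p)}=\mathbb P(H_p>j)\le1,$$
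which bounds $\mathbb E[p/L]$. Hence the total variation distance between the two hull laws tends to 0 as $p\to\infty$ and then $a\to\infty$.

Using (B3), choose $s_p,a_p\to\infty$ slowly enough that this distance tends to 0 and that $T_p^\bullet$ given $\ell_pH_p>a_p$ converges to $\mathbb D_1^\infty$. When the hulls agree, so do the balls of radius $s_p/3$ around the roots. These balls contain the loops with probability tending to 1. The lemma follows. ∎

## 4. Local sets are limits of Markovian submaps

A *Markov triple* is a random triple $(T,e,\Gamma')$, at some mesh, such that:

- $e$ is a map with holes as in (T2);
- $\Gamma'$ is a compact subset of $e\times Q$ that projects onto $e$;
- given $(e,\Gamma')$, the triangulation $T$ is a filling of $e$ with the Markov law.

We use the finite Markov law if $X=\mathbb D_z$, and the infinite one otherwise. **The marginal law of $T$ is not prescribed.**

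**Proposition 5.** *If $\Gamma$ is local, there are Markov triples $(\mathsf T_m,e_m,\Gamma_m)$, at meshes $n_m\to\infty$, such that $(\mathsf T_m,\Gamma_m)\to(X,\Gamma)$ in law.*

*Proof.* **Step 1: a chain that follows $A$.** Fix $r>0$ and put $\mathcal N=\{d(\cdot,A)<r/2\}$. Let $\mathbb P$ be the law of $(X,\Gamma,x)$ from Section 1.2. Let $\mathbb P^*$ be the law obtained by sampling $x_{j+1}$ proportionally to $\mathbf 1_{\mathcal N}g_j\mu$ instead. Then
$$\frac{d\mathbb P^*}{d\mathbb P}=R:=\prod_{j=0}^{k-1}\mathbf 1_{\mathcal N}(x_{j+1})\frac{\mu(g_j)}{\mu(\mathbf 1_{\mathcal N}g_j)}.$$

Let $E_k$ be the event that $g_k>r/2$ on $A$. We claim that $\mathbb P^*(E_k)\to1$ as $k\to\infty$.

Fix $(X,\Gamma)$, run the chain forever, and let $g_\infty$ be the increasing limit of the $g_j$. Take a ball from a countable base of $\mathcal N$. Once some $g_j$ is bounded away from 0 on this ball, each later point falls in it with conditional probability bounded below, because $\mu(\mathbf 1_{\mathcal N}g_i)\le r\mu(\mathcal N)$ for all $i$. Hence the chain is a.s. dense in $\mathcal N\cap\{g_\infty>0\}$, and $g_\infty=r$ there.

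The continuous function $g_\infty$ thus takes only the values $0$ and $r$ on $A$. Since $A$ is connected and $g_\infty(\rho)=r$, it equals $r$ on $A$. Dini's theorem proves the claim.

**Step 2: labels.** Fix a finite ordered $r$-net $Q_r$ of $Q$. Let $\omega^*_j$ be its first element that is within distance $r$ of $\psi(a)$ for some point $a\in A$ nearest to $x_j$. For $\omega\in Q_r^{k+1}$, put
$$\Gamma(x,\omega)=\bigcup_{j=0}^k\overline B(x_j,r)\times\{\omega_j\}.$$
Under $\mathbb P^*$, each $x_j$ is within $r/2$ of $A$. On $E_k$, each point of $A$ is within $r/2$ of some $x_j$. So on $E_k$, the Hausdorff distance between $\Gamma(x,\omega^*)$ and $\Gamma$ is at most $2r+\operatorname{osc}_\psi(r)$, where $\operatorname{osc}_\psi$ is the modulus of continuity of $\psi$.

Let $\nu_{r,k}$ be the law of $(X,\Gamma(x,\omega^*))$ under $\mathbb P^*$ restricted to $E_k$. We have shown that $\nu_{r,k}$ approaches the law of $(X,\Gamma)$ as $k\to\infty$ and then $r\to0$.

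**Step 3: using locality.** The view determines each $g_j$, because $d^{g_k}(x_i,\cdot)\wedge r=d(x_i,\cdot)\wedge r$. It therefore determines $\mu|_O$. On $E_k$ we have $\mathcal N\subset O$, and
$$d^{g_k}(a,\cdot)\wedge\tfrac r2=d(a,\cdot)\wedge\tfrac r2\qquad(a\in A).$$
Hence $R\,\mathbf 1_{E_k}\mathbf 1_{\{\omega^*=\omega\}}$ is a function of $V^\Gamma$. By locality, its conditional expectation given $(X,x)$ is a function $w_\omega(V)$ of the view. For bounded measurable $F$, this gives
$$\nu_{r,k}(F)=\sum_{\omega\in Q_r^{k+1}}\mathbb E\big[w_\omega(V)\,F(X,\Gamma(x,\omega))\big].\tag{4}$$

Approximate each $w_\omega$ in $L^1$ by a bounded continuous function $\widetilde w_\omega\ge0$ on the space of views. The continuous function
$$\chi(V)=\min\Big\{1,\ \tfrac2r\min_tg_k(\beta(t))\Big\}$$
equals 1 on $E_k$, so $w_\omega=\chi w_\omega$ a.s. After multiplying by $\chi$, we may thus assume that $\widetilde w_\omega$ vanishes unless $\partial X\subset O$. Replacing $w$ by $\widetilde w$ in (4) defines a measure $\widetilde\nu$ that is arbitrarily close to $\nu_{r,k}$ in total variation.

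**Step 4: transport to triangulations.** According to the choice of $X$, let $T$ be $T_1^\infty$, $T_{\lceil zn^2\rceil}$ or $T^\infty_{\lceil zn^2\rceil}$, at mesh $n$. By (T4) and Lemma 4, $T\to X$ in law.

Sample a chain $x$ in $T$ as in Section 1.2. If spaces and their points $x_0,\dots,x_j$ converge, the normalized measures $g_j\mu$ converge weakly. By induction, $(T,x)\to(X,x)$ in law. The view is continuous in $(X,x)$, by the formula for $d^g$. So is $\Gamma(x,\omega)$, because closed balls converge in geodesic spaces. For bounded continuous $F$, it follows that
$$\sum_\omega\mathbb E\big[\widetilde w_\omega(V(T,x))\,F(T,\Gamma(x,\omega))\big]\xrightarrow[n\to\infty]{}\widetilde\nu(F).\tag{5}$$

The $x_j$ are vertices, and the set $S$ of vertices in $O$ is connected. Let $e$ be the associated map with holes, and $d_e$ its metric. Every edge meeting $O$ is incident to $S$, so $O\subset e$.

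Every vertex on a hole is at distance at least $r$ from the chain. Thus, for every filling of $e$, the function $d(x_j,\cdot)\wedge r$ equals $d_e(x_j,\cdot)\wedge r$ on $e$ and equals $r$ elsewhere. Likewise, $d^{g_k}$ on $O$ can be computed with $d_e$ in place of $d$.

Consequently $S$, the view, and the probability of sampling $x$ are the same for all fillings of $e$. By (T2), given $(e,x)$ the filling has the Markov law.

Now give $(T,x,\omega)$ the law proportional to $\widetilde w_\omega(V(T,x))\,\mathbb P(dT,dx)$. The weight depends only on $(e,x,\omega)$. So given $(e,x,\omega)$, the filling still has the Markov law. With $\ell$ the edge length, put
$$\Gamma'=\{(u,\omega_j):\ 0\le j\le k,\ u\in e,\ d_e(u,x_j)\le r+2\ell\}.$$
This set projects onto $e$, because every explored triangle has a vertex in $O$ and the outer boundary lies in $O$. Hence $(T,e,\Gamma')$ is a Markov triple. Also $\Gamma'$ is within Hausdorff distance $2\ell$ of $\Gamma(x,\omega)$.

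By (5), the law of $(T,\Gamma')$ converges to the normalization of $\widetilde\nu$. Choosing $r$, $k$, $\widetilde w$ and $n$ in this order proves the proposition. ∎

## 5. Limits of Markovian submaps

**Proposition 6.** *Let $\Gamma$ be a labelled set for which the conclusion of Proposition 5 holds. Then Theorem 1 holds with $\mathcal G$ replaced by $\mathcal G_0=\sigma\big(\psi(A),(Z_i,\psi\circ\gamma_i)_i\big)$.*

*Proof.* Rank the holes of $e_m$ by decreasing perimeter $p_{m,i}$. Break ties and root the holes by a rule depending only on $e_m$. Put
$$z_{m,i}=p_{m,i}/n_m^2,\qquad\sigma_m=\sum_iz_{m,i}^2.$$
Let $D_{m,i}$ be the filling of hole $i$ at mesh $n_m$, with metric $d_{m,i}$ and loop $\beta_{m,i}$. If there is no such hole, let $z_{m,i}=0$ and let $D_{m,i}$ be a point. Let $I_m$ be the index of the infinite hole, with $I_m=0$ in the finite case. The *inner mass* of a filling is the mass of its inner vertices.

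Let $d_m$ be the metric of $\mathsf T_m$. The inclusions $\varphi_{m,i}:D_{m,i}\to\mathsf T_m$ are 1-Lipschitz. A path starting in a hole either stays in it or meets its boundary. So for $u\in D_{m,i}$ and $v\in D_{m,j}$,
$$d_m(\varphi_{m,i}u,e_m)=h(u),\tag{6}$$
$$d_m(\varphi_{m,i}u,\varphi_{m,j}v)\wedge(h(u)+h(v))=d_{m,i}(u,v)\wedge(h(u)+h(v)),\tag{7}$$
where $d_{m,i}(u,v)=\infty$ if $i\ne j$.

**Step 1: $z_{m,1}$ is tight.** Fix an integer $N$. Consider $T_p$ or $T_p^\infty$ at a mesh $n\ge1$, and let $z=p/n^2\to\infty$. We claim that, with probability tending to 1, there are $N$ points with $h=1$ at mutual distance at least 2.

At mesh $\sqrt p$, we may assume a.s. convergence to $\mathbb D_1$ or $\mathbb D_1^\infty$. Choose $N$ distinct boundary points of the limit, with mutual distances at least $8\delta$, and an interior point within $\delta$ of each. Approximate these interior points in the triangulation. From each, follow a geodesic towards the boundary until $h=z^{-1/2}$. The resulting points are eventually at mutual distance at least $\delta$. Multiplying distances by $\sqrt z$ proves the claim.

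By (6) and (7), such points in $D_{m,1}$ give a 2-separated subset of the 1-neighbourhood of $e_m$. The maximal size of such a subset is tight, because $(\mathsf T_m,e_m)$ converges. As $N$ is arbitrary, $z_{m,1}$ is tight.

**Step 2: $\sigma_m$ is tight and small holes are negligible.** There is $c_0>0$ such that, for every $p\geq1$, with probability at least $c_0$ the map $T_p$ has at least $c_0p^2$ inner vertices and graph diameter at most $\sqrt p/c_0$. This follows from (T4) for large $p$, and is clear for each fixed $p$. Call such a filling *good*.

A random variable in $[0,1]$ with mean at least $c_0$ is at least $c_0/2$ with probability at least $c_0/2$. So given $(e_m,I_m)$, with probability at least $c_0/2$,
$$\sum_{i\ne I_m,\ i\text{ good}}z_{m,i}^2\ge\frac{c_0}2\sum_{i\ne I_m}z_{m,i}^2.$$
The left side is at most a constant times the mass within distance $c\sqrt{z_{m,1}}$ of $e_m$. That mass is tight by Step 1. Hence $\sigma_m$ is tight.

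Since the perimeters are ranked,
$$\sum_{i>J}z_{m,i}^3\le\sigma_m^{3/2}J^{-1/2}.\tag{8}$$
Let $\eta_{m,J}$ be the largest inner mass of a finite hole with index greater than $J$. By (1) and (8),
$$\mathbb P(\eta_{m,J}>\eta\mid e_m,I_m)\le c\,\eta^{-3/2}\sigma_m^{3/2}J^{-1/2}.\tag{9}$$

**Step 3: the infinite hole does not degenerate.** Suppose that $X$ is not compact. Let $v_m$ be the mass of $e_m$ together with all finite holes. It is tight, by Step 2 and the bound $\mathbb EN_p\le cp^2$. Let $\delta_m$ be the diameter in $\mathsf T_m$ of the boundary of the infinite hole.

Take any subsequential limit of $(\mathsf T_m,\Gamma_m,v_m,\delta_m)$, realized almost surely by Skorokhod's theorem. Suppose that $\delta_m\to0$. Along a further subsequence, the boundaries of the infinite holes shrink to a point $a\in A$. Choose $a'\in A\setminus\{a\}$ and $a'_m\in e_m$ converging to $a'$.

Let $u_m\in\mathsf T_m$ converge to some $u\ne a$. Join $u$ to $a'$ by a path avoiding $a$. Approximate finitely many closely spaced points of this path and link them by geodesics. This gives paths from $u_m$ to $a'_m$ that stay away from $a$. So $u_m$ is eventually outside the infinite hole.

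It follows that every compact subset of the ambient space that avoids $a$ eventually misses the infinite hole. Then $\liminf v_m\ge\mu(X\setminus\{a\})=\infty$, a contradiction. Thus $\delta_m$ is bounded away from 0 in probability.

By Lemma 4, $\delta_m/\sqrt{z_{m,I_m}}$ is tight. Hence $z_{m,I_m}$ is bounded away from 0 in probability. Since $I_mz_{m,I_m}^2\le\sigma_m$, the index $I_m$ is tight.

**Step 4: a joint limit.** Let $\Lambda_m$ be the projection of $\Gamma_m$ on $Q$, and let
$$K_{m,i}=\{(t,\omega)\in\mathbb T\times Q:\ (\varphi_{m,i}\beta_{m,i}(t),\omega)\in\Gamma_m\}.$$
For absent holes, take $K_{m,i}=\mathbb T\times Q$. These sets range over compact spaces, and each $K_{m,i}$ projects onto $\mathbb T$. The variable $Y_m=(\Lambda_m,(z_{m,i},K_{m,i})_i)$ is a function of $(e_m,\Gamma_m)$.

Given $(Y_m,I_m)$, the $D_{m,i}$ are independent. If $z_{m,i}\to z\ge0$, the conditional law of a finite filling converges to that of $\mathbb D_z$, where $\mathbb D_0$ is a point. If $z>0$, that of an infinite filling converges to the law of $\mathbb D_z^\infty$.

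By Steps 1–3, we may pass to a subsequence and assume the almost sure convergence
$$\big(\mathsf T_m,\Gamma_m,Y_m,I_m,\sigma_m,(D_{m,i})_i,(\eta_{m,J})_J\big)\longrightarrow\big(X,\Gamma,Y,I,\sigma,(D_i)_i,(\eta_J)_J\big),$$
with $Y=(\psi(A),(z_i,K_i)_i)$. The limit has the following properties.

- Given $(Y,I)$, the $D_i$ are independent, with law $\mathbb D_{z_i}$ for $i\ne I$ and $\mathbb D^\infty_{z_I}$ for $i=I$.
- We have $\sum_iz_i^2\le\sigma<\infty$. By (9), $\eta_J\downarrow0$ a.s.
- In the non-compact case, $z_I>0$. By (1) and (8), $f(p_{m,i})/\sum_jf(p_{m,j})\to z_i^3/\sum_jz_j^3$. This limit is therefore $\mathbb P(I=i\mid Y)$.

**Step 5: the limiting disks are the components.** This step is deterministic. By the Arzelà–Ascoli argument and diagonal extraction, there are 1-Lipschitz maps $\varphi_i:D_i\to X$ such that, along a subsequence, $\varphi_{m,i}u_m\to\varphi_iu$ whenever $u_m\to u$. Relations (6) and (7) pass to the limit, with $A$ in place of $e_m$. For $z_i>0$, put $U_i=\varphi_i(D_i^\circ)$. By these relations, the $U_i$ are disjoint subsets of $X\setminus A$, and $\varphi_i$ is injective on $D_i^\circ$.

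*The $U_i$ cover $X\setminus A$.* Let $y\in X$ satisfy $s=d(y,A)>0$, and take $y_m\to y$. For large $m$, the ball $B(y_m,s/2)$ lies inside a single hole $i_m$. Since $\mu$ has full support, its mass eventually exceeds some $\eta>0$. Choose $J$ with $\eta_J<\eta$. Then eventually $i_m\le J$ or $i_m=I$, so $i_m$ equals a fixed $i$ along a subsequence.

Write $y_m=\varphi_{m,i}u_m$. Then $h(u_m)\to s$, so $u_m$ has a subsequential limit $u\in D_i$ with $h(u)=s$. Hence $z_i>0$ and $y=\varphi_iu\in U_i$.

*Metrics.* Let $u\in D_i^\circ$. By (6), (7) and the covering property, $\varphi_i$ maps $B(u,h(u))$ onto $B(\varphi_iu,h(u))$, preserving distances to the centre. By (7), it is an isometry on $B(u,h(u)/2)$.

So the $U_i$ are open and connected, and are therefore the components of $X\setminus A$. The map $\varphi_i:D_i^\circ\to U_i$ is a homeomorphism that preserves lengths of paths. By (B1), it identifies $D_i$ with the intrinsic completion of $U_i$. By (6), $U_i$ is unbounded exactly when $i=I$.

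*Measures.* Let $F$ be a continuous function on the ambient space, supported within distance $h(u)/2$ of $\varphi_iu$. For large $m$, its support meets $\mathsf T_m$ only inside hole $i$. Its integral over $\mathsf T_m$ then equals the integral of $F\circ\varphi_{m,i}$ over $D_{m,i}$. By (6), the latter functions have uniformly bounded supports, so both integrals converge. Hence $\varphi_i$ carries the volume of $D_i^\circ$ to $\mu|_{U_i}$. Together with (6) and (B1), this proves (i), with $Z(U_i)=z_i$.

*Labels.* The set $K_i$ projects onto $\mathbb T$. If $(t,\omega)\in K_i$, then $(\varphi_i\beta_i(t),\omega)\in\Gamma$. Since $\Gamma$ is a graph, $K_i$ is exactly the graph of $\psi\circ\varphi_i\circ\beta_i$.

Step 4 now gives (ii) and (iii), with $\mathcal G_0$, for one ranked list of the components with constant-speed loops. Apply independent uniform isometries of $\mathbb T$ to the loops, and permute tied indices uniformly. This produces the list in Theorem 1. It preserves the conditional laws, since the law of each disk is invariant under isometries of $\mathbb T$. ∎

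## 6. Proof of the theorem and applications

### 6.1 Proof of Theorem 1

By Propositions 5 and 6, it remains to add the germ $\sigma$-field. Let $E\in\mathcal F_{A+}$. For each $j\ge1$ there is a Borel function $F_j$ with $\mathbf 1_E=F_j(V_{1/j})$ a.s.

On $\{A\subset O\}$, let $j$ be the least integer with $1/j\le\min_Ag_k$. Put $g'=(1/j-d(\cdot,A))_+$. Then $g'\le g_k$, and $g'$ is determined by $V^\Gamma$, since $d$ and $d^{g_k}$ give the same distances from points of $A$ up to $1/j$. Moreover
$$d^{g'}(u,v)=\min\{d^{g_k}(u,v),\,g'(u)+g'(v)\}.$$
So $V_{1/j}$, and hence $\mathbf 1_E$, is a.s. a function of $V^\Gamma$ on this event.

It follows that $A$ with the labels $(\mathbf 1_E,\psi)$ is local. Applying Propositions 5 and 6 to it shows that the stated conditional laws hold given $\mathbf 1_E$ and $(Z_i,\psi\circ\gamma_i)_i$. As $E$ is arbitrary, the $\pi$–$\lambda$ theorem finishes the proof. ∎

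### 6.2 A criterion for locality

Let $O\subset X$ and $O'\subset X'$ be bounded connected open sets containing $\partial X$ and $\partial X'$. A *local isomorphism* $\theta:O\to O'$ is a locally isometric, measure-preserving homeomorphism with $\theta\circ\beta=\beta'$.

**Lemma 7.** *Let $\kappa_X$ be a version of the conditional law of $\Gamma$ given $X$. Suppose that, for all $X,X'$ in a Borel set of full measure, every local isomorphism $\theta:O\to O'$ carries $\kappa_X|_{\{A\subset O\}}$ to $\kappa_{X'}|_{\{A\subset O'\}}$. Then $\Gamma$ is local.*

*Proof.* Suppose that $(X,x)$ and $(X',x')$ have isomorphic views. If $\partial X\not\subset O$, then $V^\Gamma$ is the cemetery point in both. Otherwise, the isomorphism restricts to a local isomorphism $O\to O'$. In both cases the conditional laws of $V^\Gamma$ agree.

The conditional law of $V^\Gamma$ given $(X,x)$ is thus a Borel function that is constant on the fibres of $V$. By Lusin's separation theorem, it is a measurable function of $V$. ∎

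A local isomorphism maps any closed ball $\overline B(u,s)\subset O$ onto $\overline B(\theta u,s)$. Indeed, it preserves lengths, so a path of length at most $s$ from $\theta u$ stays in the compact set $\theta(\overline B(u,s))$ as long as it is in $O'$. Such a path therefore cannot leave $O'$.

So closed balls around $\rho$ are local in $\mathcal P$. Another example is the union of the closed unit balls around $\rho$ and around the points of a Poisson process of intensity $\mu$ that can be reached from $\rho$ by at most $N$ jumps of length at most 1 through the process.

Hulls are local as well. If $B^\bullet(s)\subset O$, then $\theta(B^\bullet(s))$ is compact, contains $\overline B(\rho',s)$, and has its boundary in this ball. It does not separate the plane, since this property of planar compact sets is a topological invariant. So it is the hull of radius $s$ in $X'$.

*Proof of Corollary 3.* Take $A=\partial X$ and $\psi=\iota\circ\beta^{-1}$, for a fixed embedding $\iota:\mathbb T\to Q$. This is local by Lemma 7. There is one component, and $D_1$ is $X$ with its loop reparametrized by a $\mathcal G$-measurable isometry of $\mathbb T$. By Theorem 1, $X$ is independent of $\mathcal G$. Since $\mathcal F_{A+}\subset\mathcal G\cap\sigma(X)$, it is trivial. ∎

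### 6.3 Proof of Corollary 2

We use three known facts.

1. The Brownian plane has a canonical conformal structure, up to orientation, which identifies it homeomorphically with $\mathbb C$ as a $\sqrt{8/3}$-quantum cone [MS].
2. Liouville Brownian motion is planar Brownian motion time-changed by the additive functional with Revuz measure $\mu$ [Be, GRV]. See [BG] for the cone, with the motion started at the root.
3. Consider simple random walk on the Voronoi cells of a Poisson process of intensity $\lambda\mu$. As $\lambda\to\infty$, its conditional law given $X$ converges in probability to that of planar Brownian motion modulo time parametrization, uniformly over starting points in compact sets [GMS, Theorem 1.1].

Fix a sequence $\lambda_j\to\infty$ along which the last convergence holds almost surely, for all starting points. Let $X,X'$ be realizations for which these facts hold, and let $\theta:O\to O'$ be a local isomorphism. We show that $\theta$ is conformal or anticonformal. A comparison of random walks in the same spirit is used in [HWWM].

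Let $\Delta\subset O$ be a closed Euclidean disk with centre $\zeta$. Couple the two Poisson processes so that $\theta$ matches them on $O$ and $O'$. The diameters of the cells meeting any fixed compact set tend to 0 in probability, because the measures have full support. So with probability tending to 1, $\theta$ matches the cells and their adjacencies in a fixed neighbourhood of $\Delta$. The walks from $\zeta$ and $\theta(\zeta)$ can then be coupled to correspond until they leave this neighbourhood.

Taking a joint subsequential limit shows that $\theta$ maps the Brownian exit law of $\Delta$ from $\zeta$ to that of $\theta(\Delta)$ from $\theta(\zeta)$. The functions $w$ and $w^2$ are harmonic on $\mathbb C$. Hence $\theta$ and its pointwise square $\theta^2$ have the mean value property, and are harmonic. This gives
$$0=\partial\bar\partial(\theta^2)=2\,\partial\theta\;\bar\partial\theta.$$
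Both factors are real-analytic and $O$ is connected, so one of them vanishes identically.

Thus $\theta$ maps Brownian motion killed on leaving $O$ to a time change of Brownian motion killed on leaving $O'$. It preserves the Green function $G_O$ and the measure. It therefore preserves the potential $\int G_O(\cdot,w)\,\mu(dw)$, which determines the additive functional. So $\theta$ maps killed Liouville Brownian motion to killed Liouville Brownian motion, with the same time parametrization.

Finally, $B[0,t]\subset O$ exactly when the killed process survives beyond time $t$. By Lemma 7, $B[0,t]$ with constant labels is local, and Theorem 1 applies. ∎

## References

- [AFS] P. Araya, L. Fredes, A. Sepúlveda, *Characterisation of Markov property on planar maps*, arXiv:2505.05447; *The Markov property on decorated metric planar maps*, arXiv:2611.25081.
- [AG] M. Ang, E. Gwynne, *Cutting γ-Liouville quantum gravity by Schramm–Loewner evolution for κ ∉ {γ², 16/γ²}*, arXiv:2310.11455.
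- [AHS] M. Albenque, N. Holden, X. Sun, *Scaling limit of triangulations of polygons*, Electron. J. Probab. 25 (2020).
- [AS] O. Angel, O. Schramm, *Uniform infinite planar triangulations*, Comm. Math. Phys. 241 (2003).
- [BC] I. Benjamini, N. Curien, *Simple random walk on the uniform infinite planar quadrangulation: subdiffusivity via pioneer points*, Geom. Funct. Anal. 23 (2013).
- [Be] N. Berestycki, *Diffusion in planar Liouville quantum gravity*, Ann. Inst. H. Poincaré Probab. Stat. 51 (2015).
- [BG] N. Berestycki, E. Gwynne, *Random walks on mated-CRT planar maps and Liouville Brownian motion*, Comm. Math. Phys. 395 (2022).
- [BMR] E. Baur, G. Miermont, G. Ray, *Classification of scaling limits of uniform quadrangulations with a boundary*, Ann. Probab. 47 (2019).
- [Bu] T. Budzinski, *The hyperbolic Brownian plane*, Probab. Theory Related Fields 171 (2018).
- [CFSX] G. Cai, X. Fu, X. Sun, Z. Xie, *Disconnection probability of Brownian motion on an annulus*, arXiv:2509.14073.
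- [CLG1] N. Curien, J.-F. Le Gall, *The Brownian plane*, J. Theoret. Probab. 27 (2014).
- [CLG2] N. Curien, J.-F. Le Gall, *First-passage percolation and local modifications of distances in random triangulations*, Ann. Sci. Éc. Norm. Supér. 52 (2019).
- [GM1] E. Gwynne, J. Miller, *Scaling limit of the uniform infinite half-plane quadrangulation in the Gromov–Hausdorff–Prokhorov-uniform topology*, Electron. J. Probab. 22 (2017).
- [GM2] E. Gwynne, J. Miller, *Chordal SLE₆ explorations of a quantum disk*, Electron. J. Probab. 23 (2018).
- [GM3] E. Gwynne, J. Miller, *Percolation on uniform quadrangulations and SLE₆ on √(8/3)-Liouville quantum gravity*, Astérisque 429 (2021).
- [GMS] E. Gwynne, J. Miller, S. Sheffield, *The Tutte embedding of the Poisson–Voronoi tessellation of the Brownian disk converges to √(8/3)-Liouville quantum gravity*, Comm. Math. Phys. 374 (2020).
- [GRV] C. Garban, R. Rhodes, V. Vargas, *Liouville Brownian motion*, Ann. Probab. 44 (2016).
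- [HWWM] W. Huang, R. Wang, Y. Wu, D. Meng, *Le Gall's metric conjecture for circle packings of uniform simple triangulations*, arXiv:2612.01876.
- [Kh] A. Khezeli, *A unified framework for generalizing the Gromov–Hausdorff metric*, Probab. Surv. 20 (2023).
- [LG1] J.-F. Le Gall, *Brownian disks and the Brownian snake*, Ann. Inst. H. Poincaré Probab. Stat. 55 (2019).
- [LG2] J.-F. Le Gall, *The Brownian disk viewed from a boundary point*, Ann. Inst. H. Poincaré Probab. Stat. 58 (2022).
- [LGM] J.-F. Le Gall, A. Metz-Donnadieu, *Drilling holes in the Brownian disk: the Brownian annulus*, arXiv:2407.13544.
- [LGR1] J.-F. Le Gall, A. Riera, *Spine representations for non-compact models of random geometry*, Probab. Theory Related Fields 181 (2021). Numbering follows the arXiv version.
- [LGR2] J.-F. Le Gall, A. Riera, *Spatial Markov property in Brownian disks*, arXiv:2302.01138.
- [LGR3] J.-F. Le Gall, A. Riera, *Peeling the Brownian half-plane*, arXiv:2404.18489.
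- [MR] M. Mourichoux, A. Riera, *Scaling limits for peeling explorations of the Brownian half-plane*, arXiv:2610.28445.
- [MS] J. Miller, S. Sheffield, *Liouville quantum gravity and the Brownian map I, II, III*, Invent. Math. 219 (2020); Ann. Probab. 49 (2021); Probab. Theory Related Fields 179 (2021).
- [Ri] A. Riera, *Isoperimetric inequalities in the Brownian plane*, Ann. Probab. 50 (2022).
- [SS] O. Schramm, S. Sheffield, *A contour line of the continuum Gaussian free field*, Probab. Theory Related Fields 157 (2013).
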